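\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\al}{\alpha}
\newcommand{\tSi}{\widetilde{\Sigma}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\codim}{\operatorname{codim}}

\title{Enumeration of uni-singular hypersurfaces\\ by degenerations on the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kerner's theorem that hypersurfaces in $\mP^n$ with one generalized Newton-non-degenerate singular point can be enumerated in a bounded number of degenerating steps. We lift the strata to the variety of complete flags. There the first Taylor coefficient that does not vanish on a stratum is a section of a line bundle, and its divisor consists of strata of the same kind. Iterating this gives the class of any stratum as a positive sum of products of explicit linear forms.
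\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}
In \cite{Ker} D.~Kerner gave an algorithm for the degree of the variety of hypersurfaces having one singular point with a prescribed Newton diagram. It has two parts:
\begin{itemize}
\item a linear type is reached from a simpler type by a chain of degenerations;
\item any other type is degenerated to linear ones, along a tree.
\end{itemize}
Much of his proof concerns the residual pieces that appear over special configurations of auxiliary points. It needs covariant equations for the strata, a description of the cycles over which the fibres jump, and a double recursion for the classes lying over these cycles.

We show that all this can be omitted if the auxiliary space is the flag variety. Both parts then follow from the fact that the divisor of a section of a line bundle represents its first Chern class.

\subsection{General settings}
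Let $\mP^N$, $N=\binom{d+n}{n}-1$, be the space of complex hypersurfaces $\{f=0\}\subset\mP^n$ of degree $d$. Fix a convenient Newton diagram $\mD$ of multiplicity $p\ge2$. A hypersurface germ has \emph{type $\mD$} if in some analytic coordinates it has a Newton-non-degenerate equation with diagram $\mD$. Such germs are called generalized Newton-non-degenerate.

Let $k$ be an order of determinacy of the type. Thus a general germ with diagram $\mD$ is determined by its $k$-jet, up to a change of coordinates and multiplication by a unit. As in \cite{Ker}, we assume $d>k$.

The stratum $\Sigma_\mD\subset\mP^N$ is the closure of the set of hypersurfaces with exactly one singular point, of type $\mD$. Its minimal lifting $\tSi_\mD(x)\subset\mP^n\times\mP^N$ is the closure of the set of pairs $(x,f)$ such that $f$ has type $\mD$ at $x$.

Let $\Fl$ be the variety of flags $E_0\subset\dots\subset E_n=\mC^{n+1}$, $\dim E_i=i+1$, and put $E_{-1}=0$. Let $\pi:\Fl\times\mP^N\to\mP^n\times\mP^N$ be the projection that keeps the point $x=E_0$. Write $F$ for the hyperplane class of $\mP^N$, and put
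\[
Y_i=-c_1(E_i/E_{i-1}),\qquad X=Y_0,\qquad
w_\al=F+(d-|\al|)X+\sum_{i=1}^n\al_iY_i
\]
for $\al\in\mZ_{\ge0}^n$. Recall that $\prod_{i=0}^n(1+Y_i)=1$. The integral $\int_\Fl Y_0^{e_0}\cdots Y_n^{e_n}$ is the sign of the permutation taking $(n,\dots,1,0)$ to $(e_0,\dots,e_n)$, and is zero if there is no such permutation.

\subsection{The goal, earlier work and the main result}
Our goal is to prove the main results of \cite{Ker}, which are Theorems 1.6, 1.7 and Corollary 1.3 there. The closest other work is as follows.
\begin{itemize}
\item In 1998 P.~Aluffi \cite{Alu} enumerated the cuspidal hypersurfaces.
\item In 2003 M.~Kazarian \cite{Kaz03} expressed the degrees of the strata through universal Thom polynomials, and computed these in small codimension from the classification of singularities.
\item In 2012 G.~B\'erczi and A.~Szenes \cite{BS}, and L.~Feh\'er and R.~Rim\'anyi \cite{FR}, gave localization formulae for Thom polynomials of maps. A Thom polynomial is a multidegree, so it can also be found by a flat degeneration to coordinate subspaces; see \cite[\S2]{Kaz17}. Together with Thom's universality theorem this gives a second known route to the degrees, through equivariant cohomology.
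\item In 2016 S.~Basu and R.~Mukherjee \cite{BM} enumerated plane curves with one singular point of small codimension by Euler classes.
\end{itemize}

The mechanism we use is not new. Computing a multidegree by successive hyperplane sections goes back to A.~Joseph \cite{Jos}; for Borel-stable sections see A.~Knutson and P.~Zinn-Justin \cite{KZJ}. Divisors of semi-invariants of a solvable group are the basic relations in \cite{Hir,FMSS,Bri}. The idea of killing the lowest monomial, and then cancelling the class of the divisor, is Kerner's. Our contribution is to combine these ideas on the flag variety. The resulting proof needs neither the residual calculus of \cite{Ker} nor equivariant cohomology, universality, localization or flat limits.

Theorem \ref{Tree} below gives the main result. Put
\[
M=\binom{k+n}{n}-\binom{p-1+n}{n}.
\]

\begin{Corollary}\label{Main}
Every generalized Newton-non-degenerate type $\mD$ is enumerated in fewer than $M$ rounds of degenerations. These produce finitely many positive integers $m_\gamma$ and sets of exponents $S_\gamma$, independent of $d$, such that for all $d>k$
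\begin{equation}\label{Answer}
[\tSi_\mD(x)]=\sum_\gamma m_\gamma\,
\pi_*\Big(Y_1^{n-1}Y_2^{n-2}\cdots Y_{n-1}\prod_{\al\in S_\gamma}w_\al\Big).
\end{equation}
The degree of $\Sigma_\mD$ is the coefficient of $X^n$ in this class, taken at $F=1$. It is a polynomial of degree $n$ in $d$.
\end{Corollary}

\subsection{Description of the method}

\paragraph{Types.}
Let $J=\mC[z_1,\dots,z_n]/\fm^{k+1}$ be the space of jets $h=\sum a_\al z^\al$, where $\fm=(z_1,\dots,z_n)$. List the monomials by increasing degree, and lexicographically within each degree:
\[
1,\ z_1,\ \dots,\ z_n,\ z_1^2,\ z_1z_2,\ \dots
\]
Let $G$ be the group of transformations $h\mapsto u\cdot(h\circ\phi)$ of $J$, where $u$ is a unit and $\phi$ is a change of coordinates fixing the origin. Let $B\subset G$ be the subgroup in which the linear part of each $\phi_i$ involves only $z_i,\dots,z_n$.

\begin{Definition}\label{Types}
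A \emph{flagged type} is an irreducible closed $B$-stable subvariety of $J$. A monomial ideal $I\subset J$ is \emph{linear} if it is preserved by all changes of coordinates tangent to the identity.
\end{Definition}

For a linear ideal $GI=GL_n\cdot I$, so linear changes suffice to bring a jet of $GI$ into $I$. Let $I_\mD\subset J$ be the ideal spanned by the monomials on or above $\mD$. We call $\mD$ linear if $I_\mD$ is. Every diagram gives two flagged types,
\[
W_\mD=\overline{B I_\mD}\ \subset\ Z_\mD=\overline{G I_\mD}.
\]
In the first the flag is adapted to the singularity, and in the second it is arbitrary.

\paragraph{Liftings.}
A frame of a flag $E$ is a basis $v=(v_0,\dots,v_n)$ with $E_i=\langle v_0,\dots,v_i\rangle$. Let $f_v\in J$ be the $k$-jet of $f(v_0+z_1v_1+\dots+z_nv_n)$. The lifting of a flagged type $W$ is
\[
\tW=\{(E,f)\mid f_v\in W\}\subset\Fl\times\mP^N.
\]
Either of the classes $[\tW_\mD]$, $[\tZ_\mD]$ gives $[\tSi_\mD(x)]$ by projection (\S\ref{Strata}).

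\paragraph{Degenerations from simple to complicated.}
The first theorem imposes the conditions of a diagram one by one.

\begin{Theorem}\label{Chain}\leavevmode
\begin{enumerate}
\item[(i)] Any flagged types $W\supset W'$ are joined by a chain of flagged types $W=W_0\supset\dots\supset W_s=W'$, with $s=\codim W'-\codim W$. Each edge has codimension one and gives an equation
\[
m_i[\tW_{i+1}]=[\text{\rm divisor}]\cdot[\tW_i]-[\widetilde R_i],\qquad m_i\ge1.
\]
The residual cycle $R_i$ is a non-negative combination of flagged types.
\item[(ii)] Let $\mD_0$ be a diagram with $I_{\mD_0}\supset I_\mD$. Delete from $I_{\mD_0}$ the monomials under $\mD$, one at a time and in order. The chain from $W_{\mD_0}$ to $W_\mD$ can be made to pass through $\overline{BI}$ for every ideal $I$ so obtained. Its length is at most the number of lattice points under $\mD$. If $\mD_0$ and $\mD$ are linear, so are all these ideals. If $I_{\mD_0}$ is $B$-stable, as it is for an ordinary multiple point, the chain has no other vertices.
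\item[(iii)] A $B$-stable vector subspace $L\subset J$ is a linear monomial ideal, and
\[
[\widetilde L]=\prod_{z^\al\notin L}w_\al.
\]
\end{enumerate}
\end{Theorem}

\paragraph{Degenerations from complicated to simple.}
The \emph{tree} of a flagged type $W$ is defined by the following rule.
\begin{quote}
If $W$ is a vector subspace, it is a leaf. Otherwise take the first coefficient $a_\al$ that is not identically zero on $W$, and its divisor $\sum m_jW_j$ on $W$. The $W_j$ are the children of $W$.
\end{quote}
For a branch $\gamma$ from the root to a leaf, let $m_\gamma$ be the product of the multiplicities along $\gamma$. Let $S_\gamma$ be the set of $\al$ such that $a_\al$ vanishes on the leaf but was not used for a cut along $\gamma$.

\begin{Theorem}\label{Tree}\leavevmode
\begin{enumerate}
\item[(i)] The tree of any flagged type $W$ is finite and independent of $d$. Its vertices are flagged types, and its leaves are linear ideals contained in $W$.
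\item[(ii)] Each cut gives an equation $w_\al[\tW]=\sum m_j[\tW_j]$ with no residual term. This equation determines $[\tW]$, and
\begin{equation}\label{Sum}
[\tW]=\sum_\gamma m_\gamma\prod_{\al\in S_\gamma}w_\al.
\end{equation}
\item[(iii)] In the tree of $Z_\mD$, or of $W_\mD$, every branch has at most $M$ vertices.
\end{enumerate}
\end{Theorem}

In particular (\ref{Sum}) gives the residual classes in Theorem \ref{Chain}. A \emph{round} in Corollary \ref{Main} is the passage from one generation of the tree to the next.

\begin{Remark}
We compare these statements with the wording of \cite{Ker}.

(a) There $M$ is stated as a bound on the number of vertices of a tree whose equations may have residual terms, computed separately. To get this form, keep one branch and regard the other children as residual terms, with classes given by (\ref{Sum}). We do not claim that $M$ bounds the number of all irreducible components met in the computation. The argument in \cite{Ker}, like ours, counts the coefficients that are successively set to zero.

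(b) There a type is called linear if linear changes suffice for its generic representative. The notion is used through a criterion on slopes, whose proof identifies it with the invariance in Definition \ref{Types}. We use the word in this last sense. Our equations and bounds hold for all diagrams, linear or not.

(c) If one wants leaves defined by Newton diagrams, the same cuts can be continued down to $\{0\}$, the ordinary point of multiplicity $k+1$. A branch from $Z_\mD$ then has $\dim Z_\mD+1$ vertices. This is at most $M$, unless $Z_\mD=\fm^p$ is already an ordinary multiple point.
\end{Remark}

\paragraph{Computer calculations.}
The construction starts from the diagram and uses no classification or list of adjacencies. The ideals of $Z_\mD$ and $W_\mD$ are found by eliminating the coefficients of $u$, $\phi$ and $h\in I_\mD$ from $u\cdot(h\circ\phi)$. The components and multiplicities of a divisor are found by primary decomposition, over a number field. These are standard algorithms \cite{GP}, and the same operations are used for non-linear types in \cite{Ker}. We make no claim about running time.

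\subsection{The simplest examples}

\paragraph{Quasi-homogeneous linear types.}
Let $\mD$ be the simplex $\sum\rho_i\al_i=1$, where $\rho_1\le\dots\le\rho_n\le2\rho_1$. For an element of $B$, no term of $\phi_i$ has smaller weight than $z_i$. So $I_\mD$ is $B$-stable, and $[\tW_\mD]$ is the product of the $w_\al$ over the points under $\mD$. For the node it is
\[
\prod_{i=0}^n\big(F+(d-1)X+Y_i\big)=\big(F+(d-1)X\big)^{n+1},
\]
which gives the classical degree $(n+1)(d-1)^n$.

\paragraph{The plane cusp.}
Here $Z_\mD=\{a_{00}=a_{10}=a_{01}=0,\ a_{11}^2=4a_{20}a_{02}\}$. The divisor of $a_{20}$ is twice the subspace on which also $a_{20}=a_{11}=0$. Hence
\[
[\tZ_\mD]=2w_{00}w_{10}w_{01}w_{11}=2\big(F+(d-1)X\big)^3\big(F+(d-3)X\big),
\]
and the degree is $12(d-1)(d-2)$.

\subsection{Organization of material}
In \S\ref{Aux} we check the elementary properties of the liftings. In \S\ref{Enum} we describe the degenerating step, deduce the two theorems and the corollary, and work out the first non-linear type, $A_4$.

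\section{Some auxiliary results}\label{Aux}

\subsection{On the group $B$}
The groups $B$ and $G$ are connected, and $G=GL_n\cdot B$. Since $B$ contains the scalars, flagged types are cones. An element of $B$ acts by
\begin{equation}\label{Triangular}
z^\al\ \mapsto\ u(0)\,t^\al z^\al+(\text{later monomials}),\qquad
t_i=\frac{\partial\phi_i}{\partial z_i}(0).
\end{equation}
So $B$ is triangular, hence solvable. It preserves the ideal $J_r$ spanned by all the monomials except the first $r$.

A \emph{semi-invariant} on a flagged type $W$ is a non-zero regular function $P$ on $W$ such that $P(bh)=\chi(b)P(h)$ for a character $\chi$ of $B$. Characters are trivial on unipotent elements, so $\chi=u(0)^et^\beta$ for some $e\in\mZ$ and $\beta\in\mZ^n$. Put
\[
w(P)=e(F+dX)+\sum_{i=1}^n\beta_i(Y_i-X).
\]
If $a_\al$ is a semi-invariant on $W$, the diagonal elements of $B$ show that its character is $u(0)t^\al$. Thus $w(a_\al)=w_\al$.

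\subsection{On the liftings}\label{Liftings}
Any other frame of the same flag has the form $v'_j=\sum_{i\le j}b_{ij}v_i$. Put $\ell=b_{00}+\sum_{j\ge1}b_{0j}z_j$. By homogeneity of $f$, for $\lambda\in\mC^*$ we have
\begin{equation}\label{Frame}
(\lambda f)_{v'}=\lambda\ell^d\cdot(f_v\circ\phi),\qquad
\phi_i=\frac1\ell\sum_{j\ge i}b_{ij}z_j.
\end{equation}
This is the action of an element of $B$, with $u(0)=\lambda b_{00}^d$ and $t_i=b_{ii}/b_{00}$. Hence $\tW$ is well defined.

The variety $\Fl$ is covered by Zariski open sets $U$ over which a frame can be chosen algebraically. The frame identifies forms of degree $d$ with $J\oplus K$, where $K\ne0$ is spanned by the monomials in $z$ of degrees $k+1,\dots,d$. For all flagged types at once, this gives
\begin{equation}\label{Product}
\tW|_U=U\times\mP(W\times K).
\end{equation}
So $\tW$ is closed and irreducible, and its codimension is that of $W$ in $J$.

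\subsection{On the invertibility of degenerations}\label{Invert}
We have $H^*(\Fl\times\mP^N)=H^*(\Fl)[F]/(F^{N+1})$, and $w_\al$ is monic of degree one in $F$. So multiplication by $w_\al$ is injective on $H^{2c}$ for $c<N$. This applies to $c=\codim W$ for every flagged type $W\neq\{0\}$, because $\dim J\le N$.

\subsection{On the strata}\label{Strata}

\begin{Lemma}\label{Projection}
We have $\tZ_\mD=\pi^{-1}(\tSi_\mD(x))$ and $\pi(\tW_\mD)=\tSi_\mD(x)$. The projection to $\mP^N$ maps $\tSi_\mD(x)$ birationally onto $\Sigma_\mD$.
\end{Lemma}

\begin{proof}
Since $Z_\mD$ is $G$-stable, the condition $f_v\in Z_\mD$ depends only on $(x,f)$. So $\tZ_\mD=\pi^{-1}(T)$ with $T$ closed and irreducible. The jet of any germ of type $\mD$ lies in $GI_\mD$. Conversely, a general germ with diagram $\mD$ is non-degenerate \cite{Kou}. So a general element of $I_\mD$, and hence of $Z_\mD$, is the jet of a $k$-determined germ of type $\mD$. Thus $T=\tSi_\mD(x)$.

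Since $G=GL_n\cdot B$, a pair $(x,f)$ with jet in $GI_\mD$ has $f_v\in BI_\mD$ for some frame at $x$. So the closed subset $\pi(\tW_\mD)\subset T$ is all of $T$.

Fix $(x,f)\in T$. Consider the linear system spanned by $f$ and the forms whose $k$-jet at $x$ is zero. It contains the $d$-th power of every linear form vanishing at $x$, so $x$ is its only base point. By Bertini's theorem its general member is smooth away from $x$. Hence for a general $(x,f)\in T$ the only singular point of $f$ is $x$. As every pair in $T$ consists of a hypersurface and one of its singular points, $T$ maps onto $\Sigma_\mD$ with degree one.
\end{proof}

The class $Y_1^{n-1}\cdots Y_{n-1}$ has degree one on the fibres of $\pi$. Therefore
\begin{equation}\label{Gysin}
[\tSi_\mD(x)]=\pi_*\big(Y_1^{n-1}\cdots Y_{n-1}\,[\tZ_\mD]\big).
\end{equation}
To use $W_\mD$ instead, take $H=\sum_{i\ge1}(n-i)Y_i$, which is ample on the fibres of $\pi$. Then $\pi_*(H^q[\tW_\mD])=\delta\,[\tSi_\mD(x)]$, where $q$ and $\delta>0$ are the dimension and the $H$-degree of a general fibre of $\tW_\mD\to\tSi_\mD(x)$. This fibre is the set of flags in $\mC^n$ for which a general jet of $Z_\mD$ lies in $W_\mD$. It is given by the equations of $W_\mD$ and does not depend on $d$.

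\section{Enumeration}\label{Enum}

\subsection{The degenerating step}

\begin{Lemma}\label{Step}
Let $P$ be a semi-invariant on a flagged type $W$, with divisor $\sum m_jW_j$. Then the $W_j$ are flagged types, and
\[
w(P)\,[\tW]=\sum m_j[\tW_j].
\]
\end{Lemma}

\begin{proof}
The zero set of $P$ is $B$-stable. So are its components, because $B$ is connected.

By (\ref{Frame}), changing the frame and rescaling $f$ multiplies $P(f_v)$ by
\[
(\lambda b_{00}^d)^e\prod_{i=1}^n(b_{ii}/b_{00})^{\beta_i}.
\]
Here $\lambda$ and $b_{ii}$ are the factors that rescale the generators $f$ of $\mathcal O_{\mP^N}(-1)$ and $v_i$ of $E_i/E_{i-1}$. So $P(f_v)$ is a section, over the whole of $\tW$, of the line bundle on $\Fl\times\mP^N$ with first Chern class $w(P)$.

In the chart (\ref{Product}) this section is the function $P$ on the factor $W$. Orders of vanishing are unchanged by taking a product with a smooth variety and by projectivizing a cone. So the divisor of the section is $\sum m_j\tW_j$. On any variety, singular or not, the divisor of a non-zero section of a line bundle represents the first Chern class capped with the fundamental class \cite[\S2.5]{Ful}.
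\end{proof}

\subsection{From simple to complicated}

\begin{proof}[Proof of Theorem \ref{Chain}]
(i) Suppose $W'\ne W$. A non-zero homogeneous component of the ideal of $W'$ in $\mC[W]$ is a finite-dimensional representation of the connected solvable group $B$. By the Lie--Kolchin theorem it contains a semi-invariant $P$. Let $W_1$ be a component of the divisor of $P$ that contains $W'$, and write this divisor as $m_0W_1+R_0$. Lemma \ref{Step} gives the first equation. Now repeat with $W_1$ in place of $W$.

(ii) Up to repetitions, the ideals are $I_r=I_\mD+(I_{\mD_0}\cap J_r)$. They are linear if $I_\mD$ and $I_{\mD_0}$ are, since $J_r$ is linear. Join the consecutive types $\overline{BI_r}$ by (i). The total length is at most $\codim W_\mD\le\codim I_\mD$, which is at most the number of lattice points under $\mD$.

If $I_{\mD_0}$ is $B$-stable, then $BI_r=BI_\mD+(I_{\mD_0}\cap J_r)$. The dimension of this set drops by at most one when $r$ grows by one. So no further vertices are inserted.

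(iii) The diagonal torus of $B$ acts on the monomials by distinct characters, so $L$ is spanned by monomials. It is stable under units and under changes tangent to the identity, so it is a linear ideal.

The flagged types $L+J_r$ descend from $J$ to $L$. The step from $r-1$ to $r$ is strict exactly when the $r$-th monomial $z^\al$ is not in $L$. Then $a_\al$ is a linear form on $L+J_{r-1}$ with $B$-stable kernel $L+J_r$, hence a semi-invariant. By Lemma \ref{Step} this step multiplies the class by $w_\al$. Finally, $[\widetilde J]=1$.
\end{proof}

\subsection{From complicated to simple}

\begin{proof}[Proof of Theorem \ref{Tree}]
Let $a_\al$ be the first coefficient that is not identically zero on $W$. All the earlier coefficients vanish on $W$, so by (\ref{Triangular}) it is a semi-invariant. By Lemma \ref{Step} the children are flagged types and $w_\al[\tW]=\sum m_j[\tW_j]$. The dimension drops by one along each edge, so the tree is finite. Its definition does not involve $d$, and its leaves are linear by Theorem \ref{Chain}(iii).

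We prove (\ref{Sum}) by induction on $\dim W$. For a leaf it is Theorem \ref{Chain}(iii). Otherwise $a_\al$ vanishes on each child $W_j$, so it vanishes on all the leaves and is never used for a cut again. Hence $w_\al$ is a factor of every term in the formula (\ref{Sum}) for $[\tW_j]$. Substitute these formulae into $w_\al[\tW]=\sum m_j[\tW_j]$ and cancel $w_\al$, as \S\ref{Invert} allows. The result is (\ref{Sum}) for $W$.

An irreducible cone of dimension one is a vector subspace. So for $W\ne\{0\}$ a branch has at most $\dim W$ vertices. This gives (iii), because $W_\mD\subset Z_\mD\subset\fm^p/\fm^{k+1}$ and the last space has dimension $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Main}]
Apply Theorem \ref{Tree} to $Z_\mD$. There are at most $M-1$ rounds, and substituting (\ref{Sum}) into (\ref{Gysin}) gives (\ref{Answer}). By Lemma \ref{Projection}, $[\Sigma_\mD]$ is the image of this class under the projection to $\mP^N$, which extracts the coefficient of $X^n$. Explicitly,
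\[
\deg\Sigma_\mD=\sum_\gamma m_\gamma\int_\Fl Y_1^{n-1}\cdots Y_{n-1}
\prod_{\al\in S_\gamma}\Big(1+(d-|\al|)X+\sum_{i=1}^n\al_iY_i\Big).
\]
Only the part of the product of degree $n$ in $X,Y_1,\dots,Y_n$ contributes. So this is a polynomial in $d$ of degree at most $n$. Each $S_\gamma$ has $c=\codim Z_\mD\ge n+1$ elements, so the coefficient of $d^n$ is $\binom{c}{n}\sum m_\gamma>0$.
\end{proof}

\subsection{A further calculation: the $A_4$ case}
Give $z_1$ the weight $\frac14$ and the other variables the weight $\frac12$. Let $L=I_{A_3}$ be the $B$-stable span of the monomials of weight at least $1$. The part of weight $1$ of $h\in L$ is a quadratic form in $z_1^2,z_2,\dots,z_n$, on which $B$ acts by linear substitutions and scalars. Its determinant $P$ is therefore a semi-invariant on $L$. It is irreducible, with $e=n$ and $\beta=(4,2,\dots,2)$.

The function $P$ vanishes on $I_{A_4}$. Conversely, completing the squares by $z_i\mapsto z_i+c_iz_1^2$, $i\ge2$, moves a general zero of $P$ into $I_{A_4}$. So the divisor of $P$ is $W_{A_4}$. With $Q=F+(d-2)X$, Lemma \ref{Step} and Theorem \ref{Chain}(iii) give
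\[
[\tW_{A_4}]=(nQ-4X+2Y_1)\,(Q+X)^{n+1}\,(Q-X+3Y_1)\prod_{i=1}^n(Q+Y_1+Y_i).
\]
For $n=2$ the flag consists of the singular point and its tangent line, so $\tW_{A_4}\to\Sigma_{A_4}$ is birational. Integration over $\Fl$ gives $\deg\Sigma_{A_4}=180d^2-840d+900$, in agreement with \cite[Appendix C]{Ker}.

\end{document}
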